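\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\erase}{erase}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}

\title{Hardness of Fast Nearest Neighbor Search for $\ell_p$ Metrics\\ Beyond Factor 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nearest Neighbor Search (NNS) in $\ell_p$, $p>2$, is conjectured to admit approximation $O(\log p)$ with polynomial space and fast query time, meaning $\poly(d\log n)$ for $n$ points in dimension $d$.
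For general data structures, no hardness result has shown that the approximation must grow at all, even in $\ell_\infty$.
Superconstant lower bounds are known only in restricted models, and the triangle inequality stops the known reductions at factor $3$.

We give a reduction that passes this barrier.
It starts from an average-case form of partial match, in which one of $n$ random strings has to be identified from a randomly erased copy.
If no fixed polynomial bound on the preprocessing suffices for this problem, then $\ell_\infty$ has no constant-factor NNS with polynomial preprocessing and fast queries.
Under a quantitative form of the same hypothesis, $\ell_p$ requires approximation $\Omega(\log p/\log\log p)$, so the conjectured bound would be nearly optimal.
We prove both forms of the hypothesis for decision trees and for a constant number of cell probes.
\end{abstract}

\section{Introduction}

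In Nearest Neighbor Search (NNS), a dataset $X$ of $n$ points from a metric space is stored in a data structure, which then receives query points and must report for each one an approximately closest point of $X$.
We work with the standard fixed-radius version~\cite{HIM12}.
It is no harder than NNS, so our lower bounds apply to NNS as well.

\begin{definition}
In the \emph{$(c,r)$-ANN} problem in $\ell_p^d$, where $c\ge1$ and $r>0$, the dataset is a multiset $X\subset\mathbb{R}^d$ of $n$ points.
For every query $q$ that is within distance $r$ of some point of $X$, the data structure must report, with probability at least $2/3$, a point $x\in X$ with $\|q-x\|_p\le cr$.
By scaling, the value of $r$ is immaterial.
We call a data structure \emph{fast with exponent $C$} if its query time is $\poly(d\log n)$ and its preprocessing time and space are $O((nd)^C)$.
\end{definition}

Fast data structures achieve constant approximation in $\ell_2$~\cite{HIM12} and approximation $O(\log\log d)$ in $\ell_\infty^d$~\cite{Ind01}.
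For $2<p<\infty$, Krauthgamer and Petruschka~\cite{KP26} achieve $p^{O(1)+\log\log p}$ with an exponent independent of $p$.
They conjecture that $O(\log p)$ is achievable, which would interpolate between the two endpoints.

We ask whether this interpolation is the right target, or whether one constant could work for all $p$.
The evidence so far is of two kinds, summarized in Table~\ref{tbl}.
For decision trees, and for data structures that make few probes, Indyk's $O(\log\log d)$ is optimal~\cite{ACP08,KP12}.
A fast data structure, however, may make $\poly(d\log n)$ probes, and then these bounds say nothing.
For general data structures one has to rely on reductions, and the strongest one rules out approximation below $3$~\cite{Ind01}.
The triangle inequality prevents reductions of this type from going further (see~\cite{Rub18} and Section~\ref{sec:overview}).

Like Indyk's reduction, ours starts from the partial match problem, but in an average-case form.

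\begin{definition}[Planted Partial Match]\label{def:ppm}
Let $\theta=(\pi,\sigma_0,\sigma_1)$ be a triple of rationals in $(0,1/2]$.
The dataset consists of strings $z_1,\dots,z_n\in\{0,1\}^m$ whose bits are independent, each equal to $1$ with probability $\pi$.
The query is made from a uniformly random string $z_j$ of the dataset: independently, each bit $b$ survives with probability $\sigma_b$ and is otherwise replaced by the wildcard $*$.
The goal is to output $j$ with probability at least $2/3$, over the dataset, the query and the coins.

Let $\rho(\theta)$ be the infimum of all $C$ such that, for some constant $B$, the problem with $m=B\lceil\log n\rceil$ has a data structure with preprocessing time and space $O(n^C)$ and query time $\polylog(n)$.
\end{definition}

The natural solution is a table.
Let $s=\lceil 2\log n/\log(1/\pi)\rceil$.
With high probability, the query has $s$ surviving ones among its first $2s/(\pi\sigma_1)$ positions, and no other string has ones in all these $s$ places.
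Storing an answer for every $s$-subset of these positions gives
\[
  \rho(\theta)=O\Big(1+\frac{\log(1/\sigma_1)}{\log(1/\pi)}\Big).
\]
This is $O(\log(1/\sigma))$ for uniform strings, $\theta=(\frac12,\sigma,\sigma)$, and it is $O(k/\log k)$ for the sparse strings given by $\theta_k=(\frac1k,\frac12,2^{-k})$.
We know of no asymptotically better bound in either case.
Our hypothesis asks for much less than the optimality of the table.

\begin{hypothesis}\label{hyp}
\emph{Weak form:} $\sup_\theta\rho(\theta)=\infty$.
\emph{Strong form:} there is $\delta>0$ such that $\rho(\theta_k)\ge k^\delta$ for all sufficiently large $k$.
\end{hypothesis}

The weak form is an average-case version of the curse of dimensionality for partial match, and it does not mention approximation.
Our main result turns it into inapproximability by an arbitrarily large factor.

\begin{theorem}\label{thm:main}
Consider $(c,r)$-ANN in $\ell_p^d$ in dimension $d=\lceil D\log n\rceil$, where $D$ is a constant.
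\begin{enumerate}
\item Assume the weak form of Hypothesis~\ref{hyp}. For all $c,C\ge1$ there are $p_0$ and $D$ such that for no $p\in[p_0,\infty]$ is there a fast data structure with exponent $C$.
In particular, $\ell_\infty$ has no $O(1)$-approximate data structure with polynomial preprocessing and fast query time.
\item Assume the strong form. Let $p\in[2,\infty]$, $D\ge4$, $C\ge1$ and $M=\min\{\log p,\log\log D\}$. Every fast data structure with exponent $C$ has
\[
  c=\Omega\Big(\frac{M}{\log(2CM)}\Big),
\]
where the implied constant depends only on the hypothesis.
For a fixed exponent, this is $\Omega(\log p/\log\log p)$ in $\ell_p$ (take $D=2^p$) and $\Omega(\log\log D/\log\log\log D)$ in $\ell_\infty$.
\end{enumerate}
\end{theorem}

To our knowledge, this is the first hardness of approximation beyond factor $3$ for general NNS data structures in $\ell_p$ or $\ell_\infty$.
It shows that, under the strong form, the approximation conjectured in~\cite{KP26} cannot be improved by more than a factor $O(\log\log p)$, whatever technique is used.
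The underlying reduction, Theorem~\ref{thm:reduction}, is unconditional and uses the NNS data structure as a black box.

\begin{table}[t]
\centering\small
\begin{tabular}{lllll}
\toprule
Approximation ruled out & Metric & Model & Assumption & Reference\\
\midrule
$1+\eps$ & $\ell_p$ & general & SETH & \cite{Rub18}\\
$3-\eps$ & $\ell_\infty$ & general & partial match, SETH & \cite{Ind01,Wil05}\\
$o(\log\log d)$ & $\ell_\infty$ & trees, $O(1)$ probes & none & \cite{ACP08,KP12}\\
every constant & $\ell_\infty$ & general & weak form & Theorem~\ref{thm:main}\\
$o(\log p/\log\log p)$ & $\ell_p$ & general & strong form & Theorem~\ref{thm:main}\\
\bottomrule
\end{tabular}
\caption{Lower bounds for ANN with a fixed polynomial space bound. In the first row, $\eps$ depends on the polynomial.}
\label{tbl}
\end{table}

Theorem~\ref{thm:main} has two limitations.
It falls short of $\Omega(\log p)$, and it rests on an average-case hypothesis, which we have not seen stated before and cannot derive from the Strong Exponential Time Hypothesis (SETH).
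As evidence for the hypothesis, we prove it in the models where the superconstant lower bounds for NNS are known.

\begin{theorem}\label{thm:evidence}
Fix a sufficiently large $k$, and let $n$ be sufficiently large and $m$ arbitrary.
Suppose that Alice holds the query and Bob holds the dataset of Planted Partial Match with parameters $\theta_k$.
In every protocol that lets Alice solve the problem, either Bob sends more than $n^{1/4}$ bits or Alice sends $\Omega(\frac{k}{\log k}\log n)$ bits.
\end{theorem}

Consequently, decision trees of polylogarithmic depth with succinctly described tests need size $n^{\Omega(k/\log k)}$, which matches the table above.
So do data structures that make $O(1)$ probes.

The proof of Theorem~\ref{thm:main} composes many independent instances of Planted Partial Match, with each instance supplying the random coins of another.
Section~\ref{sec:overview} reviews the two constructions we build on, and Section~\ref{sec:reduction} opens with an informal account of the composition.
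Theorem~\ref{thm:evidence} is proved in Section~\ref{sec:evidence}.

\subsection{Related Work}

Earlier fast data structures for $\ell_p$, $p>2$, achieve approximation $2^{O(p)}$ with polynomial space~\cite{BG19} and $\poly(p)$ with space $n^{O(\log p)}$~\cite{KPS25}.
If the query time need only be sublinear, approximation $O(\log p)$ is known~\cite{AN25}, and constant approximation is possible when the space exponent may grow with $p$~\cite{BBMWWZ24}.
When $d\gg n$, factor $3$ is the threshold for query time $o(d)$ in $\ell_\infty$~\cite{WZ26}.

Partial match was analyzed on random inputs already by Rivest~\cite{Riv76}; for its worst-case complexity see~\cite{CIP02,GGKS26}.
Random datasets with a planted query are the usual hard instances in cell-probe lower bounds for NNS~\cite{PTW10}.
For uniform strings, Planted Partial Match is the online light bulb problem with erasures in place of bit flips.
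Fast matrix multiplication gives polynomial speedups for the \emph{batch} light bulb problem~\cite{Val15}, and this is one reason we state our hypothesis only for polylogarithmic query time.
The recent refutation of the 3SUM and APSP hypotheses~\cite{AV26} also shows that evidence from restricted models should be read with care.

A similar triangle-inequality barrier for distance oracles in sparse graphs was passed by removing short cycles~\cite{ABKZ22}.
That method is unrelated to ours.

\section{Preliminaries}

Logarithms are in base $2$.
We use the word RAM, and assume that a sample from a fixed distribution with rational probabilities takes constant time.
An ANN data structure reports an index into $X$, and it is stopped if it exceeds its time bound.

Fix $\theta=(\pi,\sigma_0,\sigma_1)$.
A \emph{fresh} string is drawn like a dataset string in Definition~\ref{def:ppm}, independently of everything else.
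We write $\erase(z)$ for the random query made from $z$.
A query is \emph{planted} if it is made from a string of the dataset, and \emph{null} if it is made from a fresh string.
Each symbol of a null query is different from $0$ with probability
\[
  \gamma=1-(1-\pi)\sigma_0<1 .
\]

We also need asymptotically good error-correcting codes.

\begin{theorem}[\cite{Spi96}]\label{thm:code}
There is an absolute constant $\eps_0>0$ such that for every $n$ there is a map $\Enc:[n]\to\{0,1\}^K$, $K=O(\log n)$, with the following property.
In time $\polylog(n)$ one can compute $\Enc(j)$, and one can recover $j$ from every word that differs from $\Enc(j)$ in at most $\eps_0K$ positions.
\end{theorem}

\section{Overview of the Lower Bounds from \cite{Ind01,ACP08}}\label{sec:overview}

\subsection{Factor 3 and the Triangle Inequality \cite{Ind01}}

Replace the data bits $0,1$ by the numbers $1,3$, and the query symbols $0,*,1$ by the numbers $0,2,4$.
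A query is then at $\ell_\infty$ distance $1$ from the strings it matches, and at distance $3$ from all others.
Hence approximation below $3$ solves partial match.

No other encoding does better, in any metric, as long as strings and queries are encoded separately and matching pairs are placed within distance $r$.
Indeed, let $y$ be a query and $z'$ a string.
Take a string $z$ that matches $y$, and a query $y'$ that matches both $z$ and $z'$, such as the query with only wildcards.
The path $y,z,y',z'$ shows that $y$ is within distance $3r$ of $z'$.

\subsection{Factor $\log\log d$ for Decision Trees \cite{ACP08}}

The hard dataset of Andoni, Croitoru and P\u{a}tra\c{s}cu has independent coordinates.
Each takes the value $h=0,1,2,\dots$ with a probability that decays doubly exponentially in $h$, so about $\log\log d$ values occur.
Two random points are far apart, because in some coordinate one of them is high and the other is low.
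An isoperimetric inequality shows that a short message about the query says little about a data point at distance $1$ from it.
This yields a communication lower bound, and hence one for decision trees.
Our queries have the same doubly exponential profile.
The difference is that we assemble them from separate partial match instances, and so can argue about computation rather than communication.

\section{The Reduction}\label{sec:reduction}

We begin with the intuition.
In Indyk's encoding, a coordinate with data value $3$ has query value $4$ if its bit survives and $2$ otherwise.
The data point cannot use the value $5$, because it does not know which bits will survive.
Suppose that survival is decided by a second, independent planted instance rather than by coins.
Give every coordinate a block of the second instance, and let its bit survive exactly when the second query shows no $0$ in this block.
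If the block of the second planted string consists of ones, survival is certain.
A data point that contains \emph{both} planted strings can therefore use the value $5$ in these coordinates and stay within distance $1$ of the query.
The erasures of the second instance can in turn be decided by a third one, and so on.
With $L$ instances, the values span an interval of length about $2L$.

The large gap does not come from a single reduction step.
Replacing the last planted query by a null one turns the erasures it controls back into true coin flips.
The instance before it is then an ordinary planted instance, and it can be replaced next.
After $L$ steps the query is independent of the dataset, and hence far from it.
An ANN data structure distinguishes the first distribution from the last, so it must notice one of the steps.
This is the hybrid argument of cryptography~\cite{GM84,Yao82}, with a planted query in the role of a pseudorandom string.
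The triangle inequality is not violated, since no single step has to move the query far from the dataset.

\begin{theorem}\label{thm:reduction}
Fix $\theta=(\pi,\sigma_0,\sigma_1)$ and integers $L\ge1$ and $\lambda\ge2$ with $\gamma^\lambda\le\sigma_1$. Let
\[
  \tau=\pi^{\lambda+\lambda^2+\dots+\lambda^L},\qquad p\in[\log(2/\tau),\infty],\qquad D\ge 32/\tau,\qquad c<L/2 .
\]
If $(c,r)$-ANN for $N$ points in $\ell_p^d$, $d=\lceil D\log N\rceil$, has a fast data structure with exponent $C\ge1$, then $\rho(\theta)\le CL$.
\end{theorem}

\begin{proof}
Let $n\ge2$, $N=n^L$, $d=\lceil D\log N\rceil$ and $m_0=d\lambda^L$.
Let $r=d^{1/p}$, which is $1$ if $p=\infty$.
We first work with a list $Z$ of $n$ strings of length $m_0$.
View a string $z$ of this length as $d$ rows of length $\lambda^L$.
For $i\in[d]$ and $\ell\in[L]$, the \emph{block} $z[i,\ell]$ consists of the first $\lambda^\ell$ symbols of row $i$.
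A block is \emph{full} if all its symbols are $1$.

Consider a tuple $\z=(z^1,\dots,z^L)$ of binary strings.
The \emph{level} $h_i$ of coordinate $i$ is the largest $h\in\{0,\dots,L\}$ such that the blocks $z^1[i,1],\dots,z^h[i,h]$ are all full.
Define a point $x(\z)\in\mathbb{R}^d$ by
\[
  x(\z)_i=2h_i+1 .
\]
Define also a random point $q(\z)$, whose coordinates are independent given $\z$.
If $h_i=L$, let $q(\z)_i=2L$.
Otherwise, apply $\erase$ to the block $z^{h_i+1}[i,h_i+1]$, and let
\[
  q(\z)_i=\begin{cases}2h_i&\text{if some $0$ survives,}\\ 2h_i+2&\text{otherwise.}\end{cases}
\]
The ANN dataset is the multiset $X=\{x(\z):\z\in Z^L\}$, which has $N$ points.
For $\ell=0,\dots,L$, let $\cH_\ell$ be the distribution of $q(\z)$ when $z^1,\dots,z^\ell$ are drawn uniformly and independently from $Z$, and $z^{\ell+1},\dots,z^L$ are fresh.

Build the ANN data structure on $X$, and define a test on points $q$.
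It queries the data structure with $q$ and receives a point $x\in X$.
It \emph{accepts} if fewer than $\tau d/2$ coordinates satisfy $|q_i-x_i|\ge L$.
If no point is received, it rejects.

\begin{claim}\label{clm:ends}
For every $Z$, the test accepts $q\sim\cH_L$ with probability at least $2/3$, and $q\sim\cH_0$ with probability at most $1/6$.
\end{claim}

\begin{proof}
Every coordinate of $q(\z)$ differs from that of $x(\z)$ by exactly $1$, so $\|q(\z)-x(\z)\|_p=r$.
Under $\cH_L$ we have $x(\z)\in X$.
Hence with probability at least $2/3$, the reported point satisfies $\|q-x\|_p\le cr<Lr/2$.
For finite $p$, the number of coordinates with $|q_i-x_i|\ge L$ is then less than $2^{-p}d\le\tau d/2$.
For $p=\infty$ it is zero.

Under $\cH_0$, the coordinates of $q$ are independent.
We have $q_i=0$ exactly when a $0$ survives in $z^1[i,1]$, which has probability $1-\gamma^\lambda\ge1-\sigma_1\ge1/2\ge\tau$.
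We have $q_i=2L$ whenever $h_i=L$, which has probability $\tau$.
Fix $x\in X$.
One of the two values $0$ and $2L$ is at distance at least $L$ from $x_i$, so $\Pr[|q_i-x_i|\ge L]\ge\tau$.
By the Chernoff bound, fewer than $\tau d/2$ coordinates have this property with probability at most $e^{-\tau d/8}\le N^{-4}$.
A union bound over $X$ shows that the test accepts with probability at most $N^{-3}\le1/6$.
\end{proof}

The next claim is the heart of the proof.
It shows that the step from $\cH_{\ell-1}$ to $\cH_\ell$ can be simulated from an erased string alone, without knowing the string itself.

\begin{claim}\label{clm:sim}
For every $\ell\in[L]$ there is a randomized procedure $\Sim_\ell$, which has access to $Z$, runs in time $O(Lm_0)$, and maps a string $y\in\{0,1,*\}^{m_0}$ to a point of $\mathbb{R}^d$, such that:
\begin{itemize}
\item if $y=\erase(z)$ for a uniformly random $z\in Z$, then $\Sim_\ell(y)\sim\cH_\ell$;
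\item if $y=\erase(z)$ for a fresh $z$, then $\Sim_\ell(y)\sim\cH_{\ell-1}$.
\end{itemize}
\end{claim}

\begin{proof}
Let $\omega_\ell$ be the distribution of $q(\z)_i$ when the blocks $z^1[i,1],\dots,z^\ell[i,\ell]$ are full and $z^{\ell+1},\dots,z^L$ are fresh.
It does not depend on $i$, and it is supported on $\{2\ell,2\ell+2,\dots,2L\}$.
For $\ell<L$, the value exceeds $2\ell$ exactly when no $0$ survives in $z^{\ell+1}[i,\ell+1]$; this includes the case that this block is full.
The probability of this event is
\[
  \gamma^{\lambda^{\ell+1}}\le\sigma_1^{\lambda^\ell}.
\]
For $\ell=L$, the value is always $2\ell$.
In both cases $\omega_\ell$ gives the value $2\ell$ probability at least $1-\sigma_1^{\lambda^\ell}$.
So there is a fixed probability distribution $\omega'_\ell$ with
\begin{equation}\label{eq:mix}
  \omega_\ell=\big(1-\sigma_1^{\lambda^\ell}\big)\cdot\mathbf{1}_{2\ell}+\sigma_1^{\lambda^\ell}\cdot\omega'_\ell ,
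\end{equation}
where $\mathbf{1}_{2\ell}$ is the point mass at $2\ell$.

The procedure draws $z^1,\dots,z^{\ell-1}$ uniformly and independently from $Z$, and then treats the coordinates independently.
If one of the blocks $z^1[i,1],\dots,z^{\ell-1}[i,\ell-1]$ is not full, then the definition of $q(\z)_i$ involves only these blocks, and the procedure follows it.
Otherwise, it outputs
\[
  q_i=\begin{cases}
  2\ell-2&\text{if $y[i,\ell]$ contains a $0$,}\\
  \text{a sample from $\omega'_\ell$}&\text{if $y[i,\ell]$ is full,}\\
  2\ell&\text{otherwise.}
  \end{cases}
\]

Fix $z^1,\dots,z^{\ell-1}$ and a binary string $z^\ell$, and let $y=\erase(z^\ell)$.
We show that the output is distributed like $q(\z)$ with fresh $z^{\ell+1},\dots,z^L$.
Applying this to $z^\ell=z$ gives both assertions.
The coordinates are independent in both distributions, so it suffices to compare one coordinate $i$, and we may assume that its first $\ell-1$ blocks are full.

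If $z^\ell[i,\ell]$ is not full, then $h_i=\ell-1$, and $y[i,\ell]$ is not full either.
The procedure outputs $2\ell-2$ if a $0$ survives and $2\ell$ otherwise, exactly as in the definition of $q(\z)_i$.

If $z^\ell[i,\ell]$ is full, then $q(\z)_i\sim\omega_\ell$.
The block $y[i,\ell]$ contains no $0$, and it is full with probability $\sigma_1^{\lambda^\ell}$.
By~\eqref{eq:mix}, the output also has distribution $\omega_\ell$.
\end{proof}

So far $Z$ was arbitrary.
We now use its randomness to tell planted queries from null ones reliably.

\begin{claim}\label{clm:decide}
For every constant $\eps\in(0,1)$ there is a data structure for random datasets of $n$ strings of length $m=O(\log n)$, with preprocessing time and space $n^{CL}\polylog(n)$ and query time $\polylog(n)$, with the following guarantee.
For every fixed $j$, it answers ``planted'' on $\erase(z_j)$ with probability at least $1-\eps$.
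On a null query it answers ``null'' with probability at least $1-\eps$.
The probabilities are over the dataset, the query and the coins.
\end{claim}

\begin{proof}
Let $R=\lceil32L^2\ln(1/\eps)\rceil$ and $m=Rm_0$.
Cut the strings into $R$ segments of length $m_0$.
This gives $R$ independent random datasets.
For each of them, put its strings in a uniformly random order, call the result $Z$, and build $X$ and the test as above, with independent coins.

Given a query, do the following for each segment $y$ of it.
Draw $\ell\in[L]$ uniformly and draw a null query $y'$ of length $m_0$.
Run the test on $\Sim_\ell(y)$ and on $\Sim_\ell(y')$.
Let $\xi\in\{-1,0,1\}$ be the indicator that the first run accepts minus the indicator that the second run accepts.
Answer ``planted'' if the average of the $R$ values $\xi$ is at least $1/(4L)$.

If the query is null, or is $\erase(z_j)$ for a fixed $j$, then these $R$ values are independent.
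For a null query, $\E\xi=0$.
For $\erase(z_j)$, the random order puts the planted segment at a uniform position of $Z$, independently of the contents of $Z$.
Let $\alpha_\ell$ be the probability, averaged over $Z$, that the test accepts a sample from $\cH_\ell$.
By Claims~\ref{clm:sim} and~\ref{clm:ends},
\[
  \E\xi=\frac1L\sum_{\ell=1}^L(\alpha_\ell-\alpha_{\ell-1})=\frac{\alpha_L-\alpha_0}{L}\ge\frac1{2L}.
\]
By Hoeffding's inequality, in either case the answer is wrong with probability at most $e^{-R/(32L^2)}\le\eps$.
We use $R=O(1)$ ANN data structures, each on $n^L$ points in dimension $O(\log n)$, and query each twice.
This gives the stated bounds.
\end{proof}

It remains to find the planted index.
Take the code of Theorem~\ref{thm:code}.
For each position $t\in[K]$, form a dataset whose $j$-th string is $z_j$ if $\Enc(j)_t=1$, and is a fresh string otherwise.
Build on it the data structure of Claim~\ref{clm:decide} with $\eps=\eps_0/3$.

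Each of these $K$ datasets is distributed as in Definition~\ref{def:ppm}.
With respect to the $t$-th one, the query $\erase(z_j)$ is planted if $\Enc(j)_t=1$, and is null otherwise.
The $K$ answers thus form a word that differs from $\Enc(j)$ in at most $\eps_0K/3$ positions in expectation.
By Markov's inequality, with probability at least $2/3$ it differs in at most $\eps_0K$ positions, and then we recover $j$.

The total preprocessing time and space are $n^{CL}\polylog(n)$, and the query time is $\polylog(n)$.
Only the first $O(\log n)$ bits of each string are used, so the data structure works for $m=B\lceil\log n\rceil$ once the constant $B$ is large enough.
Hence $\rho(\theta)\le CL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the first part, let $L=\lfloor2c\rfloor+1$, and choose $\theta$ with $\rho(\theta)>CL$.
Since $\gamma<1$, some integer $\lambda\ge2$ satisfies $\gamma^\lambda\le\sigma_1$.
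Theorem~\ref{thm:reduction} gives the assertion with $p_0=\log(2/\tau)$ and $D=32/\tau$.

For the second part, let $k_0\ge2$ be such that $\rho(\theta_k)\ge k^\delta$ for all $k\ge k_0$.
For an integer $L\ge1$, let
\[
  k=\max\big\{k_0,\lceil(2CL)^{1/\delta}\rceil\big\},
\]
so that $\rho(\theta_k)>CL$.
For $\theta_k$ we have $\gamma\le3/4$, and $(3/4)^3<1/2$, so we may take $\lambda=3k$.
Then
\[
  \log(32/\tau)\le5+2(3k)^L\log k\le(3k)^{L+1}\le 2^{AL\log(2CL)},
\]
where $A\ge1$ depends only on $\delta$ and $k_0$.
If $AL\log(2CL)\le M$, then both $p$ and $\log D$ are at least $\log(32/\tau)$, and Theorem~\ref{thm:reduction} forces $c\ge L/2$.

Now let $L=\lfloor M/(A\log(2CM))\rfloor$.
If $L\ge1$, the condition holds because $L\le M$.
As $c\ge1$ in any case, we conclude that
\[
  c\ge\max\{1,L/2\}\ge\frac{L+1}{3}\ge\frac{M}{3A\log(2CM)} .\qedhere
\]
\end{proof}

\begin{remark}
Uniform strings also give a quantitative bound.
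Suppose that the table is optimal for them, that is, $\rho(\frac12,\sigma,\sigma)=\Omega(\log(1/\sigma))$.
Take $\sigma=2^{-\Theta(CL)}$ and $\lambda=\lceil2\sigma^{-1}\ln(1/\sigma)\rceil$.
Then $\log\log(2/\tau)=O(CL^2)$, and Theorem~\ref{thm:reduction} gives $c=\Omega(\sqrt{(\log p)/C})$ for sufficiently large $D$.
\end{remark}

\begin{remark}
Claims~\ref{clm:ends} and~\ref{clm:sim} hold for every list $Z$.
So for \emph{every} binary code with $n$ codewords of length $m_0$, an ANN data structure distinguishes a randomly erased random codeword from a null query, with advantage $1/(2L)$.
Hypothesis~\ref{hyp} can therefore be replaced by the assumption that some family of codes, random or explicit, resists such distinguishers.
\end{remark}

\begin{remark}
The factor $\log\log p$ is lost because $X$ has $n^L$ points, which forces $\lambda$ to grow with $L$.
The proof needs the $L$ planted strings to be independent, and we do not know how to avoid this.
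\end{remark}

\section{The Hypothesis in Restricted Models}\label{sec:evidence}

In this section we prove Theorem~\ref{thm:evidence}.
The method is standard: as in~\cite{ACP08,PTW10}, an expansion property of the noise shows that a short message about the query says little about the planted string.
We express this property as a strong data processing inequality~\cite{AG76}.

Fix $\theta=\theta_k$ with $k\ge3$.
Let $\nu$ be the distribution of a fresh string $z$, and let $\mu$ be the distribution of $y=\erase(z)$.
For a distribution $Q$ on queries, let $Q^*$ be the distribution of a string obtained by drawing $y\sim Q$ and then drawing $z$ from its conditional distribution given $y$.
Thus $\mu^*=\nu$.

\begin{lemma}\label{lem:sdpi}
There is $\eta=O(\frac{\log k}{k})$ such that $\KL(Q^*\|\nu)\le\eta\KL(Q\|\mu)$ for every $m$ and every $Q$.
\end{lemma}

\begin{proof}
We measure divergence in nats here, and first take $m=1$.
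Let $u=\KL(Q\|\mu)$.
We have $\mu(1)=2^{-k}/k$ and $\mu(*)\ge1/2$, hence $\beta=\Pr[z=1\mid y=*]\le2/k$.
Write $\Delta=Q^*(1)-\pi=\Delta_1+\Delta_2$, where
\[
  \Delta_1=Q(1)-\mu(1),\qquad\Delta_2=\beta\,(Q(*)-\mu(*)).
\]
The $\chi^2$ bound gives $\KL(Q^*\|\nu)\le2k\Delta^2$.
Convexity in $\Delta$, together with the values at the endpoints $\Delta=-\pi$ and $\Delta=1-\pi$, gives $\KL(Q^*\|\nu)\le2|\Delta|\ln k$.
So with $\psi(t)=\min\{2kt^2,2|t|\ln k\}$,
\[
  \KL(Q^*\|\nu)\le\psi(\Delta)\le4\max\{\psi(\Delta_1),\psi(\Delta_2)\}.
\]
By Pinsker's inequality, $\Delta_2^2\le\beta^2u/2$, so $\psi(\Delta_2)\le4u/k$.
For $\Delta_1$ there are two cases.
If $Q(1)\ge2^{-k/2}$, then
\[
  u\ge Q(1)\ln\frac{Q(1)}{e\mu(1)}\ge\frac{k|\Delta_1|}{3},
\]
so $\psi(\Delta_1)\le6u(\ln k)/k$.
Otherwise,
\[
  u\ge\frac{\Delta_1^2}{2\max\{Q(1),\mu(1)\}}\ge\frac{2^{k/2}\Delta_1^2}{2},
\]
so $\psi(\Delta_1)\le4k2^{-k/2}u=O(u/k)$.
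This settles the case $m=1$.

For general $m$, draw $(y,z)$ as in the definition of $Q^*$, and let $\nu_1,\mu_1$ be the one-symbol distributions.
Given $y_{<i}$, the bit $z_i$ is independent of $z_{<i}$.
By the chain rule, convexity, and the case $m=1$,
\[
  \KL(Q^*\|\nu)\le\sum_i\E\,\KL\big(Q^*_{z_i\mid y_{<i}}\,\|\,\nu_1\big)
  \le\eta\sum_i\E\,\KL\big(Q_{y_i\mid y_{<i}}\,\|\,\mu_1\big)=\eta\KL(Q\|\mu).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:evidence}]
By fixing the coins we may assume that the protocol is deterministic.
Suppose that Alice sends at most $a$ bits and Bob at most $b\le n^{1/4}$ bits.
Let Alice also announce her output, so that she sends at most $a'=a+\lceil\log n\rceil$ bits.

We compare two experiments.
In both, $j\in[n]$ is uniform, $z\sim\nu$, and Alice holds $y=\erase(z)$.
In the \emph{planted} experiment, Bob holds a random dataset $Z$ conditioned on $z_j=z$.
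In the \emph{null} experiment, he holds an independent random dataset.
Let $P_1$ and $P_0$ be the respective distributions of $(\Pi,j,z)$, where $\Pi$ is the transcript.
The output equals $j$ with probability at least $2/3$ under $P_1$, and with probability at most $1/n$ under $P_0$.
So their total variation distance is at least $2/3-1/n$.

Each transcript $\Pi$ corresponds to a rectangle $\mathcal{A}\times\mathcal{B}$ of queries and datasets.
Let $g_\Pi$ be the density, with respect to $\nu$, of $z$ conditioned on $y\in\mathcal{A}$.
Let $f_{\Pi,j}$ be the density, with respect to $\nu$, of the $j$-th string of a random dataset conditioned on $Z\in\mathcal{B}$.
Then
\[
  P_0(\Pi,j,z)=P_0(\Pi)\cdot\tfrac1n\cdot\nu(z)\,g_\Pi(z),\qquad
  P_1(\Pi,j,z)=P_0(\Pi,j,z)\cdot f_{\Pi,j}(z).
\]
Hence the total variation distance is
\begin{equation}\label{eq:tv}
  \E_{P_0}\big(1-f_{\Pi,j}(z)\big)_+
  \le P_0\big[g_\Pi(z)>n^{1/4}\big]+n^{1/4}\,\E_{(\Pi,j)\sim P_0}\,\E_{z\sim\nu}\big(1-f_{\Pi,j}(z)\big)_+ .
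\end{equation}

From now on, all information quantities refer to the null experiment, where $y$ and $Z$ are independent.
There $I(y;\Pi)\le H(\Pi\mid Z)\le a'$, and likewise $I(Z;\Pi)\le b$.

For the first term of~\eqref{eq:tv}, apply Lemma~\ref{lem:sdpi} with $Q=\mu(\,\cdot\mid\mathcal{A})$ and average over $\Pi$.
This gives $\E_{P_0}\log g_\Pi(z)\le\eta\,I(y;\Pi)\le\eta a'$.
The negative part of $\log g_\Pi(z)$ has expectation at most $\max_{0<t\le1}t\log(1/t)\le1$.
By Markov's inequality, the first term is at most $4(\eta a'+1)/\log n$.

For the second term, the strings of $Z$ are independent, so $\sum_jI(z_j;\Pi)\le I(Z;\Pi)\le b$.
By Pinsker's and Jensen's inequalities, the term is at most $n^{1/4}\sqrt{b/n}\le n^{-1/8}$.

Altogether, $4\eta a'/\log n\ge2/3-o(1)$.
Since $\eta=O(\frac{\log k}{k})$ and $k$ is large, $a=\Omega(\frac{k}{\log k}\log n)$.
\end{proof}

\begin{remark}
The consequences stated after Theorem~\ref{thm:evidence} follow from standard simulations~\cite{MNSW98,ACP08}.
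A data structure with $S$ cells of $w$ bits and $t$ probes gives a protocol with $a=t\lceil\log S\rceil$ and $b=tw$.
For a binary decision tree with $S$ nodes, Bob repeatedly picks a node that splits the remaining tree in a balanced way and sends the tests on the path to it, and Alice answers whether her query reaches that node.
This gives $a=O(\log S)$.
It gives $b=\polylog(n)$ if $S=\poly(n)$ and the depth and the descriptions of the tests are polylogarithmic.
Proving Hypothesis~\ref{hyp} for $\polylog(n)$ probes is beyond current cell-probe techniques.
Deriving it, or Theorem~\ref{thm:main} directly, from a worst-case assumption remains open.
\end{remark}

\end{document}
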